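\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\pt}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\id}{id}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A trace argument for contractible Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ozawa proved that a contractible Banach algebra of operators on a Banach space
is finite-dimensional if all ultrapowers of the space have the approximation
property. We give a short proof from the definitions. If the algebra is
infinite-dimensional, its diagonal yields a nuclear representation, with trace
one, of the zero operator on an ultrapower. No duality theorem for
approximation properties is needed.
\end{abstract}

\maketitle

Let $A$ be a unital Banach algebra. One calls $A$ \emph{contractible} when all
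bounded derivations from $A$ into Banach $A$-bimodules are inner. This amounts
to the existence of a \emph{diagonal}, that is, of elements $c_i,d_i\in A$ with
$\sum_{i=1}^\infty\|c_i\|\|d_i\|<\infty$ such that
\[
\sum_i c_id_i=1
\quad\text{and}\quad
\sum_i ac_i\otimes d_i=\sum_i c_i\otimes d_ia\quad(a\in A),
\]
the second equality holding in the projective tensor product $A\pt A$.
An old question asks whether such an algebra can have infinite dimension;
see \cite[Section~4.1]{runde}. The purpose of this note is to simplify the
proof of the partial answer obtained by Ozawa \cite{ozawa}.

We write $\cB(W)$ for the algebra of bounded operators on a Banach space $W$.
The space $W$ has the \emph{approximation property} (AP) if, on each compact
subset of $W$, the identity is a uniform limit of bounded finite-rank
operators. All we need to know about the AP is the easy half of Grothendieck's
trace criterion (\cite{grothendieck}, \cite[Theorem~1.e.4]{lt}), whose proof we
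include.

\begin{lem}
Suppose that $W$ has the AP, and that $\xi_i\in W^*$ and $w_i\in W$ satisfy
$\sum_i\|\xi_i\|\|w_i\|<\infty$. If $\sum_i\xi_i(z)w_i=0$ for all $z\in W$,
then $\sum_i\xi_i(w_i)=0$.
\end{lem}
\begin{proof}
By moving scalars between $\xi_i$ and $w_i$, we arrange that
$\sum_i\|\xi_i\|<\infty$ and $w_i\to0$. Put $f(T)=\sum_i\xi_i(Tw_i)$ for
$T\in\cB(W)$. If $T=\theta(\cdot)z$ with $\theta\in W^*$ and $z\in W$, then
$f(T)=\theta\bigl(\sum_i\xi_i(z)w_i\bigr)=0$. Hence every $T$ of finite rank
satisfies
\[
|f(\id)|=|f(\id-T)|\le\Bigl(\sum_i\|\xi_i\|\Bigr)\sup_i\|w_i-Tw_i\|.
\]
As $\{0,w_1,w_2,\dots\}$ is compact, the AP makes the right side as small as
we please.
\end{proof}

A contractible Banach algebra is known to be finite-dimensional if it has the
AP itself (Taylor \cite{taylor}; see also Selivanov \cite{selivanov}), or if it
acts faithfully on a Hilbert space (Paulsen and Smith \cite{paulsen-smith}).
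Ozawa replaced the Hilbert space by any space $V$ with the \emph{uniform
Grothendieck approximation property} (UGAP), meaning that all ultrapowers of
$V$ have the AP. The $L_p$-spaces, $1\le p\le\infty$, are examples; see
\cite{handbook}. Here, for an ultrafilter $\cU$ on a set $S$, the ultrapower
$V^\cU$ is the space of bounded families $(z_s)_{s\in S}$ in $V$ with the
seminorm $\lim_\cU\|z_s\|$, taken modulo the null families. The algebra
$\cB(V)$ acts contractively on $V^\cU$, coordinate by coordinate.

The proof in \cite{ozawa} first shows that the compact multipliers of $A$ act
with dense range on any unital module with the AP. It then applies this to the
dual module $(V^\cU)^*$. Since the AP does not in general pass to dual spaces,
that step relies on results of Heinrich
\cite[Theorem~9.1 and Proposition~6.7]{heinrich}, through which one shows that
the bidual $(V^\cU)^{**}$ inherits the UGAP. We keep Ozawa's test vector
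$w\in V^\cU$, but use it to compute a trace on $V^\cU$ itself, where the AP
holds by hypothesis. This removes the compact multipliers, the density result,
the dual module and the appeal to Heinrich's results.

\begin{thm}[Ozawa]
If $A$ is a contractible Banach algebra and $V$ is a Banach left $A$-module
with the UGAP, then the action $\pi\colon A\to\cB(V)$ has finite-dimensional
range.
\end{thm}
\begin{proof}
Fix a diagonal, and from now on let $c_i$ and $d_i$ denote the images of its
coefficients under $\pi$. With operator norms, we still have
$\sum_i\|c_i\|\|d_i\|<\infty$. For $\eta\in\cB(V)^*$, applying the bounded map
$x\otimes y\mapsto\eta(\pi(x))\pi(y)$ to the diagonal identity gives
\begin{equation}\label{eq:slice}
\sum_i\eta(c_i)d_ia=\sum_i\eta(ac_i)d_i\qquad(a\in\pi(A)).
\end{equation}

Suppose that $\pi(A)$ is infinite-dimensional, and let $S$ be its unit sphere.
Any finitely many of the sets $S\cap\ker\eta$, $\eta\in\cB(V)^*$, have a common
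point, so one ultrafilter $\cU$ on $S$ contains all of these sets. For each
$a\in S$ pick a unit vector $v_a\in V$ with $\|av_a\|\ge1/2$, and put
\[
w=(av_a)_{a\in S}\in V^\cU.
\]
Then $w\ne0$, and $\sum_ic_id_iw=\pi(1)w=w$ because $\pi(1)a=a$ for $a\in S$.

Let $\eta\in\cB(V)^*$ and $N\ge1$. By the choice of $\cU$, the set of $a\in S$
with $\eta(ac_1)=\dots=\eta(ac_N)=0$ belongs to $\cU$. For such $a$,
\eqref{eq:slice} shows that
$\|\sum_i\eta(c_i)d_iav_a\|\le\|\eta\|\sum_{i>N}\|c_i\|\|d_i\|$.
Taking the limit along $\cU$ and then letting $N\to\infty$, we get
\begin{equation}\label{eq:zero}
\sum_i\eta(c_i)d_iw=0\qquad(\eta\in\cB(V)^*).
\end{equation}

Choose $\zeta\in(V^\cU)^*$ with $\zeta(w)=1$. For $z\in V^\cU$, we may take
$\eta(T)=\zeta(Tz)$ in \eqref{eq:zero}. Thus
\[
\sum_i\zeta(c_iz)\,d_iw=0\quad\text{for all }z\in V^\cU,
\qquad\text{whereas}\qquad
\sum_i\zeta(c_id_iw)=1.
\]
By the lemma, with $\xi_i=\zeta\circ c_i$ and $w_i=d_iw$, the ultrapower
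$V^\cU$ fails the AP. This contradicts the UGAP.
\end{proof}

\begin{rem}
It is enough to assume that $V^\cU$ has the AP for a single free ultrafilter
$\cU$ on $\mathbb N$. To see this, take $\eta_1,\eta_2,\ldots\in\cB(V)^*$
separating the points of the closed linear span $C$ of the $c_i$. Choose
$a_n\in S$ with $\eta_j(a_nc_i)=0$ for $i,j\le n$, and put
$w=(a_nv_{a_n})_n$. The estimate above gives \eqref{eq:zero} for each $\eta_j$.
So, for $\theta\in(V^\cU)^*$, the element $\sum_i\theta(d_iw)c_i$ of $C$ is
annihilated by every $\eta_j$ and is therefore zero. This gives \eqref{eq:zero}
for every $\eta$, and the proof ends as before.
\end{rem}

\subsection*{Acknowledgment}
The vector $w$, built from a weakly null net of norm-one operators, is taken
from \cite{ozawa}. Equation \eqref{eq:zero} is the case we need of the
observation made there that compact left multipliers annihilate $w$. The
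identity \eqref{eq:slice} already appears in \cite{paulsen-smith}, and its
mirror image in \cite{ozawa}. The contribution of this note is the direct
passage from \eqref{eq:zero} to the failure of Grothendieck's criterion in
$V^\cU$.

\end{document}
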